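\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Mod}{\operatorname{Mod}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Isoperiodic forms over Teichm\"uller space]{Isoperiodic meromorphic forms: connectedness over Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all the periods for which the isoperiodic space of meromorphic differentials with simple poles on \emph{topologically} marked curves is connected. In genus at least two, the only disconnected spaces are those of double covers of a cylinder and that of triple covers of genus two with two poles. In every other case of genus at least two, each mapping class that preserves the periods is the monodromy of a loop in the isoperiodic leaf.
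\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Calsamiglia and Deroin \cite[Theorem 1.5]{CD} proved that the forms with two simple poles and a given period of degree at least three make up a connected set, when the curves are marked in homology. Their work follows that of Calsamiglia, Deroin and Francaviglia on holomorphic forms \cite{CDF}. With Arzhakova \cite{ACD} they extended it to three or more simple poles, leaving aside the real periods that lie in the rational span of the peripheral ones. All these theorems are stated on Torelli covers of moduli space, so they describe the action of the fundamental group of a leaf on homology.

In this paper the curves are marked by homeomorphisms. The resulting isoperiodic set is an infinite covering of the previous one, and its connectedness determines the monodromy of the leaf in the mapping class group itself. We decide when it is connected, for every genus, every number of simple poles and every period. The answer differs from the homological one. With two poles there is a new obstruction in genus one, and a single further one in genus two and degree three, which is detected by the square root of a theta function.

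When the group of periods is cyclic, the leaves are Hurwitz spaces with two prescribed fibers. In that case the theorem is a pointed analogue of a result of Hilden \cite{Hi} and Berstein--Edmonds \cite{BE}: given a simple branched cover of the sphere of degree at least three, every mapping class of the covering surface is represented by a lift. Which periods occur is already known \cite{CD,CFG}, and we reprove this along the way. The connectedness theorems quoted above are not used.

\subsection{Statement of results}
Let $\Sigma$ be a closed oriented surface of genus $g$, and let $S$ be the complement of $n\geq2$ points, with $2g-2+n>0$. Write $\T(S)$ for its Teichm\"uller space, $\Mod(S)$ for its pure mapping class group, and $\pi_1,\dots,\pi_n\in H_1(S)=H_1(S,\Z)$ for the peripheral classes.

\begin{definition}
A \emph{period} is a homomorphism $P:H_1(S)\to\C$ such that all the numbers $r_j=P(\pi_j)$ are non-zero. Let $\Lambda$ be its image and $\Lambda_0$ the subgroup generated by the $r_j$. The \emph{degree} of $P$ is $d=\sum_j|r_j|/(2|\lambda|)$ if $\Lambda=\lambda\Z$, and $d=\infty$ if $\Lambda$ is not cyclic. The \emph{isoperiodic set} $F(P)$ consists of the points of $\T(S)$ together with a meromorphic form of period $P$, whose poles are simple and lie at the punctures.
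\end{definition}

If $d<\infty$, then $\exp\bigl(\frac{2\pi i}{\lambda}\int\omega\bigr)$ is a meromorphic function of degree $d$. If $n=2$ and $r_j=\pm1$, then $d$ is the cardinality of $\Lambda/\Z$, as in \cite{CD}.

\begin{theorem}\label{t:main}
The set $F(P)$ is empty if and only if $g\geq1$ and $d=1$. If it is not empty, it is disconnected in exactly the following cases:
\begin{itemize}
\item[(a)] $g=1$ and $n=2$;
\item[(b)] $g=1$, $\Lambda=\Lambda_0$, and either $n=3$, or $n=4$ and the $r_j$ are $r,-r,s,-s$ in some order;
\item[(c)] $g\geq2$ and $d=2$;
\item[(d)] $g=2$, $n=2$ and $d=3$.
\end{itemize}
\end{theorem}

In cases (a), (b) and (c) the proof gives infinitely many components. We do not determine their number in case (d).

\begin{corollary}\label{c:two}
For two simple poles, $F(P)$ is non-empty and connected if and only if $g\geq3$ and $d\geq3$, or $g=2$ and $d\geq4$.
\end{corollary}

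The fibers studied in \cite{CD,ACD} are quotients of $F(P)$, so they are connected whenever $F(P)$ is. In particular, for $g\geq2$ and $n\geq3$ poles, the hypotheses of \cite{ACD} can be replaced by $d\geq3$. We also get a non-abelian form of \cite[Corollary 1.7]{CD}.

\begin{corollary}\label{c:monodromy}
Suppose that $F(P)$ is non-empty and that none of {\rm(a)--(d)} holds. Then $F(P)$ projects onto a single leaf $L$ of the isoperiodic foliation of moduli space, and the image of $\pi_1^{\rm orb}(L)\to\Mod(S)$ is the stabilizer of $P$. In particular it contains every mapping class that acts trivially on $H_1(S)$.
\end{corollary}

\section{Strategy of the proof of Theorem \ref{t:main}}

{\bf 1. Real periods.} It is enough to prove connectedness for real $P$. Forms can then be cut and glued along horizontal closed leaves.

{\bf 2. Low genus.} In genus one, $F(P)$ is governed by a hyperplane section of a periodic arrangement, and a Lefschetz argument applies. With three poles it leaves one ambiguity. A handle with zero periods can be inserted at a zero of a form of lower genus, and the resulting component may depend on the zero and on the path leading to it. We show that the same ambiguity is the only one in genus two with two poles. It disappears if the degree is at least four, or if one more pair of pants is attached.

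{\bf 3. The general case.} Every component contains a form glued from a chain of $g$ tori. These chains are the topological counterpart of the simple boundary points of \cite{CD}. Step 2 shows that the component depends only on a cut system with one suitable curve in each torus. Finally, the graph of these cut systems is connected.

\section{Some preliminary tools}

Curves and arcs are simple and taken up to isotopy. We write $T_\gamma$ for the Dehn twist about a curve $\gamma$. If $\eta$ is an arc between two punctures, $T_\eta$ is the twist about the boundary of a neighbourhood of $\eta$. Twists about separating curves act trivially on $H_1(S)$, so they preserve $F(P)$.

\subsection{Admissible cut systems}
A \emph{cut system} on a surface of genus $g$ is a set of $g$ disjoint curves with connected complement. An \emph{elementary move} replaces one curve by a curve that meets it once and misses the others \cite{HT}. The next proof uses the method of \cite{Pu}.

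\begin{lemma}\label{l:cut}
Let $S'$ be a surface of genus $g\geq1$, possibly punctured, and let $q$ be a non-zero homomorphism from $H_1(S')$ to an abelian group. Call a non-separating curve \emph{admissible} if $q$ does not vanish on it, and a cut system admissible if all its curves are.
\begin{enumerate}
\item Admissible curves exist. Any two are joined by a sequence of admissible curves in which consecutive terms meet once.
\item Admissible cut systems exist. Any two are joined by elementary moves through admissible cut systems.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two disjoint admissible curves $a,b$ are joined: some curve $t$ meets each of them once, and one of $t$, $T_a(t)$ is admissible.

Choose non-separating curves $s_1,\dots,s_m$, pairwise meeting at most once, whose twists generate $\Mod(S')$ \cite[\S4.4]{FM}. Let $\phi\in\Mod(S')$. If $q$ vanished on all the $\phi(s_i)$, it would be $\Mod(S')$-invariant, hence zero on all non-separating curves, hence zero. So some of the $\phi(s_i)$ are admissible, and they are all joined to each other.

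The class they define does not change when $\phi$ is replaced by $\phi T_{s_k}$. Indeed, if $\phi(s_k)$ is admissible, it belongs to both families. If not, $T_{\phi(s_k)}$ sends an admissible $\phi(s_i)$ to an admissible curve meeting it at most once. As every non-separating curve is some $\phi(s_1)$, there is only one class.

(2) We use induction on $g$, the case $g=1$ being (1). After cutting along an admissible curve, $q$ is still non-zero. So a non-separating family of one or two admissible curves extends to an admissible cut system, and admissible cut systems with a common curve are joined. By (1) it remains to join two admissible curves $c_1,c_2$ that meet once by a sequence of admissible curves in which consecutive terms are disjoint with non-separating union.

In a subsurface of genus two with one boundary component, extend $c_1,c_2$ to the standard cyclic chain $c_1,\dots,c_6$. (It is the lift of a hexagon under the hyperelliptic cover, with a disc removed from the surface.) Each of the triples $c_1,c_3,c_5$ and $c_2,c_4,c_6$ bounds a pair of pants. Thus one of $c_3,c_5$ and one of $c_4,c_6$ is admissible. Therefore one of the sequences $(c_1,c_5,c_2)$, $(c_1,c_4,c_2)$, $(c_1,c_3,c_6,c_2)$ works.
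\end{proof}

\subsection{Reduction to real periods}\label{ss:real}
The period map is a holomorphic submersion, and absolute and relative periods are local coordinates on each stratum (see \cite[Appendix]{CD} and \cite{ACD}). Hence $F(P)$ is a complex manifold. In each of its components, the forms with simple zeros are the complement of a proper analytic subset.

Suppose that a form has no vertical saddle connection and that no $r_j$ is purely imaginary. Then its vertical separatrices cut it into finitely many bi-infinite strips, each with one zero on each side (\cite[\S11.4]{St}, \cite[\S3]{BS}). The form is determined by the gluing pattern and by the holonomies of the saddle connections that cross the strips. The imaginary parts of these holonomies can be chosen freely, and the marked form depends continuously on them, since changing them amounts to shearing the strips.

\begin{lemma}\label{l:real}
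If $F(\Re(\mu P))$ is non-empty and connected for all but countably many $\mu$ in the unit circle, then so is $F(P)$. The same implication holds for non-emptiness alone.
\end{lemma}

\begin{proof}
Multiplication by $\mu$ identifies $F(P)$ with $F(\mu P)$, so we may rotate $P$ at will. For $\epsilon>0$ put $P_\epsilon=\Re P+i\epsilon\Im P$. Applying $x+iy\mapsto x+i\epsilon y$ in the translation charts gives a homeomorphism $X\mapsto X_\epsilon$ from $F(P)$ to $F(P_\epsilon)$. As the period map is open, $F(\Re P)\neq\emptyset$ implies $F(P)\neq\emptyset$.

Let $X,X'\in F(P)$. Rotate so that both are unions of vertical strips and $F(\Re P)$ is connected. As $\epsilon\to0$, the forms $X_\epsilon,X'_\epsilon$ converge to forms $X_0,X'_0\in F(\Re P)$. Join these by an embedded path in $F(\Re P)$. Near this path the period map is the projection of a product. So for small $\epsilon$ the forms $X_\epsilon$ and $X'_\epsilon$ are joined in $F(P_\epsilon)$.
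\end{proof}

For all but countably many $\mu$, the map $z\mapsto\Re(\mu z)$ is injective on $\Lambda$. Then $\Re(\mu P)$ has the same degree as $P$ and falls in the same case of Theorem \ref{t:main}. \emph{From now on $P$ is real, except in formula \eqref{e:rec} and in Section \ref{s:disc}.}

\subsection{Gluing}
For real periods the height $h=\Im\int\omega$ is a function. Each pole is the end of a half-cylinder of circumference $|r_j|$ foliated by horizontal circles. We call the pole \emph{lower} or \emph{upper} according as $h$ tends to $-\infty$ or $+\infty$ there.

If a curve $\gamma$ is oriented so that $P(\gamma)>0$, we call its left side upper and its right side lower. A \emph{decomposition} of $S$ is a system of disjoint curves of non-zero period with the following property: the complementary pieces $S_i$ can be ordered so that the piece on the lower side of each curve strictly precedes the piece on its upper side. We regard the pieces as punctured surfaces. We write $F(S_i)$ for the isoperiodic set of the restriction of $P$, and speak of the degree of $S_i$.

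Given a form on each piece, truncate the half-cylinders that correspond to the curves and glue them. This involves a twist and a height for each curve, that is, a complex $1$-cochain on the dual graph. The resulting period differs from $P$ by a cohomology class of that graph, and a change of parameters changes this class by the class of the corresponding cochain. So the parameters that give $P$ lie in an affine space directed by the coboundaries. Because of the ordering, this space contains points with all heights large, and these points form a convex set. We obtain a map
\[
\textstyle\prod_i\pi_0F(S_i)\longrightarrow\pi_0F(S).
\]
It can be computed in several stages. If the curves are horizontal closed leaves of a form, that form lies in the component glued from its pieces.

\subsection{Null tori}
A \emph{null torus} is a one-holed torus $Y\subset S$ on whose homology $P$ vanishes. Let $S_Y$ be obtained by collapsing $Y$ to a point $y$, which is not a puncture. Then $P$ induces a period on $S_Y$.

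For a component $\mathcal C$ of an isoperiodic set, let $Z(\mathcal C)$ be the space of pairs $(X,\tilde z)$, where $X\in\mathcal C$ and $\tilde z$ is a lift of a simple zero $z$ to the universal cover of the punctured surface $X$. If $\mathcal C\subset F(S_Y)$, choosing $\tilde z$ amounts to choosing a marking of $X$ that sends $y$ to $z$, up to isotopy relative to $y$.

Take a disc around $z$ that a primitive of the form maps two-to-one onto a planar disc. Replace it by the double cover of the same planar disc branched at three points, and identify this cover with $Y$. We call the resulting point of $F(S)$ an \emph{insertion of $Y$ over $\mathcal C$}. Braiding the three branch points realizes the twists about two curves of $Y$ that meet once, and these generate the mapping class group of $Y$ relative to its boundary. Hence the component of the insertion depends only on the component of $(X,\tilde z)$ in $Z(\mathcal C)$.

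\begin{definition}
Let $\approx$ be the equivalence relation on $\pi_0F(S)$ generated by identifying all insertions of the same null torus over the same component. A component $\mathcal C$ is \emph{flexible} if $Z(\mathcal C)$ is connected.
\end{definition}

All insertions of $Y$ over a flexible component lie in one component. Insertion commutes with gluing, so gluing respects $\approx$.

A piece of genus one with two poles and degree one always contains a null torus. Indeed, pushing a puncture around the surface changes the periods of a one-holed torus by arbitrary multiples of the peripheral period.

\subsection{A Lefschetz lemma}
We recall Zariski's theorem \cite[Chapter 4]{Di}: if a line meets a projective hypersurface transversally at smooth points, the fundamental group of the punctured line surjects onto that of the complement of the hypersurface. We need a variant for infinite arrangements.

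Let $\A$ be a locally finite family of affine hyperplanes of $\C^m$, $m\geq2$, with finitely many directions. A \emph{flat} is a non-empty intersection of members of $\A$, or $\C^m$ itself. Let $M$ be the complement of $\A$ and $\widetilde M$ its universal cover. Let $\ell=\{\varphi=0\}$ be an affine hyperplane parallel to no member of $\A$, and let $\widetilde\ell\subset\widetilde M$ be the preimage of $\ell\cap M$.

\begin{lemma}\label{l:lef}
Choose an open ball centered at each point of $\ell$. Any two points of $\widetilde\ell$ are joined by a finite sequence of points of $\widetilde\ell$ in which consecutive terms lie in a common component of the preimage of one of the balls.
\end{lemma}

\begin{proof}
Let $N$ be the union of the balls. We claim that every loop of $M$ based on $\ell$ is homotopic in $M$ to a loop in $N$.

Take an open ball $B$ containing the loop. For each direction $W$ of a flat on which $\varphi$ is not constant, the projection $\ell\to\C^m/W$ is onto. Choose an open ball $\Delta$ of $\ell$, containing the base point, whose image under each of these finitely many projections contains that of $B$. The convex hull $\Omega$ of $B\cup\Delta$ is open and bounded, and it has the same projections as $\Delta$. So a flat that meets $\Omega$ either meets $\ell\cap\Omega$, or lies in a level $\varphi=v$ with $v$ in a finite set $V\subset\varphi(\Omega)\setminus\{0\}$.

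The set $R=\{tv:v\in V,\ t\geq1\}$ is a finite union of disjoint closed rays. The map $\varphi:\Omega\cap M\to\varphi(\Omega)$ is a surjective submersion. Its fibers are convex sets minus finitely many complex hyperplanes, so they are connected. The preimage of each ray is therefore a closed connected real hypersurface of $\Omega\cap M$ with non-empty boundary. Make the loop transverse to these hypersurfaces, then slide each crossing along the hypersurface and off its boundary. The loop now lies in $\Omega'=\Omega\setminus\varphi^{-1}(R)$.

On each flat that meets $\Omega'$ choose a point of $\ell\cap\Omega$. To $x\in\Omega'$ assign the point chosen on the smallest flat through $x$, and a neighbourhood that meets only the hyperplanes through $x$. A partition of unity gives a smooth map $b$ from $\Omega'$ to the convex hull of the chosen points, such that $b(x)\in H$ whenever $x\in H\in\A$. The vector field $b(x)-x$ is tangent to every $H\in\A$. The forward trajectory of $x$ stays in the convex hull of $x$ and the chosen points, which is a compact subset of $\Omega'$. So the flow exists for all $t\geq0$, preserves $M$, and multiplies $\varphi$ by $e^{-t}$. It carries the loop into $N$ and keeps its base point on $\ell$. This proves the claim.

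As $\ell\cap M$ is connected, two points of $\widetilde\ell$ are thus joined by a path lying over $N$. Subdivide it into paths lying over single balls. If two of the balls meet, their common part in $M$ is connected and meets $\ell$. So the subdivision points can be moved to $\widetilde\ell$.
\end{proof}

\section{Genus zero and genus one}

In genus zero a form is determined by its poles and residues. So $F(P)=\T(S)$, which is connected.

Let $g=1$. Then $\T(S)$ is the universal cover of the space of $(\tau,z_1,\dots,z_n)$ with $\tau\in\mathbb H$, $z_n=0$, and the $z_j\in\C$ distinct modulo $\Z+\tau\Z$. Let $a,b\subset S$ be the sides of a fundamental domain. By the residue theorem for $z\omega$, a point of $\T(S)$ carries a form of period $P$, necessarily unique, if and only if
\begin{equation}\label{e:rec}
\textstyle\sum_jr_jz_j=P(b)-\tau P(a).
\end{equation}
This holds for complex $P$ as well.

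Write $z_j=s_j+\tau t_j$ with $s_j,t_j$ real, and put $u_j=s_j+it_j$. Then $\T(S)\cong\mathbb H\times\widetilde M$, where $M\subset\C^{n-1}$ is the complement of the hyperplanes $u_j-u_k=c$, $c\in\Z[i]$. For real $P$ we get
\[
F(P)=\mathbb H\times\widetilde\ell,\qquad \ell=\Bigl\{\textstyle\sum_jr_ju_j=P(b)-iP(a)\Bigr\}.
\]

\subsection{Two poles}\label{ss:torus}
Normalize $r_j=\pm1$ and let $p:H_1(\Sigma)\to\R/\Z$ be the reduction of $P$. Here $\ell$ is a point. So $F(P)$ is non-empty exactly when $d\geq2$, and its components are permuted transitively by mapping classes. Pushing a puncture changes $P$ into any other lift of $p$. Consequently, \emph{a form whose periods modulo $\Z$ equal $p$ for some marking occurs, suitably marked, in every component of $F(P)$.}

We will use the following model. Let $0<w<1$ and $w'\in\R$. A pair of pants splits a half-cylinder of circumference $1$ into cylinders $C_1,C_2$ of circumferences $w,1-w$ and height $t$. A second pair of pants merges them again. Choose the twists so that the saddle connections crossing $C_1$ and $C_2$ have holonomies
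\begin{equation}\label{e:model}
\theta+kw+it\qquad\text{and}\qquad\theta+w'+k(1-w)+it,\qquad k\in\Z.
\end{equation}
The forms $X(\theta,t)$ so obtained make up an isoperiodic family, with periods $w,w'$ modulo $\Z$ on a basis. In particular, for each primitive class on which $p\neq0$, every component of $F(P)$ contains such a form with its cylinders in that class.

\subsection{Three or more poles}

\begin{proposition}\label{p:genus1}
Let $g=1$ and $n\geq3$. Then $F(P)$ is non-empty, and it is connected unless {\rm(b)} holds. If $n=3$, all its components are equivalent under $\approx$.
\end{proposition}

\begin{proof}
As all $r_j\neq0$ and $n\geq3$, the hyperplane $\ell$ is parallel to no member of the arrangement. In particular it meets $M$. A flat of codimension two is defined by the collision of three punctures or of two pairs of punctures. The function $\sum r_ju_j$ is constant on it only if $n=3$, respectively if $n=4$ and the $r_j$ cancel in each pair. If such a flat lies in $\ell$, then $P(a),P(b)\in\Lambda_0$, so (b) holds.

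Apply Lemma \ref{l:lef} with balls that meet only the hyperplanes through their center. Suppose that $\ell$ contains no flat of codimension two through the center of a ball $B$. Then a general line of $\ell$ meets the hyperplanes through the center in distinct points. By Zariski's theorem and a dilation, $\pi_1(B\cap\ell\cap M)\to\pi_1(B\cap M)$ is onto. So each component of the preimage of $B$ meets $\widetilde\ell$ in a connected set. This proves connectedness when (b) fails.

Now let $n=3$, and let $B$ be centered at a point of $\ell$ where the three punctures collide. Fix $\tau=i$. Along $\ell$ the punctures are $ta_1,ta_2,ta_3$, with $t\in\C^*$ small, the $a_j$ distinct, and $\sum r_ja_j=0$. Let $Y$ be the complement of a small disc containing them. Its isotopy class in $S$ is constant on each component of the preimage of $B$. In terms of the Weierstrass function $\zeta$ the form is
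\[
\omega_t=\frac1{2\pi i}\sum_jr_j\,\zeta(z-ta_j)\,dz+c_t\,dz .
\]
The first term tends to $0$ on $Y$ as $t\to0$. Since the periods are real, $c_t\to0$ too. So $Y$ is null.

In the coordinate $\xi=z/t$, the form converges to $\frac1{2\pi i}\sum r_j\,d\xi/(\xi-a_j)$, whose only zero is a simple zero at $\infty$. A small flat circle around this zero develops two-to-one onto a round circle, and such a curve persists for small $t$. It bounds a copy of $Y$ on which $\omega_t$ has a primitive. By the argument principle this primitive is a double cover of a disc. So, if $B$ is small, all these forms are insertions of $Y$. As $S_Y$ is a pair of pants, $F(S_Y)$ is a point, and all insertions of $Y$ are equivalent. Lemma \ref{l:lef} concludes the proof.
\end{proof}

\section{The disconnected cases}\label{s:disc}

In this section $P$ is complex and $F(P)$ is assumed non-empty.

\subsection{Case (a)}
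Normalize $r_1=1$. On $F(P)$, by \eqref{e:rec}, the function $f=z_1-m-k\tau$ equals
\[
f_0(\tau)=(P(b)-m)-\tau(P(a)+k).
\]
This is not identically zero, because $d\geq2$. The quantity $\Im\bigl((P(b)-m)\overline{(P(a)+k)}\bigr)$ is an affine function of $(m,k)$, either non-constant or zero. Choose $m,k\in\Z$ that make it non-positive. Then $f_0$ does not vanish on $\mathbb H$.

Choose logarithms of $f$ on $\T(S)$ and of $f_0$ on $\mathbb H$. Their difference is locally constant on $F(P)$. The deck transformation given by a meridian of $\{f=0\}$ preserves $F(P)$ and changes this difference by $2\pi i$. So there are infinitely many components.

\subsection{Case (b)}
As $\Lambda=\Lambda_0$, we can choose $a,b$ with $P(a)=P(b)=0$. After renumbering, \eqref{e:rec} reads
\[
r_1(z_1-z_3)+r_2(z_2-z_3)=0\qquad\text{or}\qquad r(z_1-z_2)+s(z_3-z_4)=0 .
\]
The ratio of the two differences is constant on $F(P)$, so its logarithm, which is defined on $\T(S)$, is locally constant there. A meridian of the zero set of the first difference changes it by $2\pi i$. We conclude as before.

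\subsection{Case (c)}
The function $f=\exp\bigl(\frac{2\pi i}\lambda\int\omega\bigr)$ has degree two. The isotopy class in $S$ of its deck involution $\iota$ is locally constant on $F(P)$. Let $e$ be an arc from a zero of $f$ to a pole of $f$. Suppose that $T_e^k$ preserves a component, with $k\neq0$. Then it commutes with $\iota$, so $\iota$ preserves the hyperbolic geodesic in the class of $e$, together with its orientation. Being an isometric involution, $\iota$ fixes this geodesic pointwise, which is absurd. So there are infinitely many components.

\subsection{Case (d)}
Normalize $r_j=\pm1$. Denote by $C$ the closed curve, by $\iota$ its hyperelliptic involution, and by $x_\pm$ the poles. Fix an arc $e$ between the punctures and a symplectic basis $a=(a_1,a_2)$, $b=(b_1,b_2)$ disjoint from it. The period matrix $\tau$, and the vector $z$ of integrals along $e$ of the normalized holomorphic forms, are holomorphic on $\T(S)$. By the reciprocity law, with $e$ suitably oriented,
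\[
z=v:=P(b)-\tau P(a)\qquad\text{on }F(P).
\]
The vector $v$ defines a point of order three of the Jacobian, and $3v/2$ is a half period.

Every half period in genus two is a difference of odd characteristics. So there is an odd characteristic $\nu$ whose translate by $3v/2$ is odd. Let $\vartheta$ be the theta function with characteristic $\nu$. Its zero divisor is the smooth curve $\{x-W:x\in C\}$, for a Weierstrass point $W$. Consider
\[
s=\vartheta\Bigl(\frac{z+3v}2,\tau\Bigr)\ \text{ on }\T(S),\qquad s_0=\vartheta(2v,\tau)\ \text{ on }\T(\Sigma).
\]
These two functions agree on $F(P)$.

\emph{The function $s_0$ does not vanish.} Otherwise $3x\sim3W$ for some $x\neq W$. But $W$ is a base point of $|3W|$. So $s_0$ has a holomorphic square root on $\T(\Sigma)$.

\emph{The function $s$ is a square.} If $s=0$, then $x_+-x_-\sim2x-2W\sim x-\iota x$ for some $x$. The divisors $x_++\iota x$ and $x+x_-$ are then equal or both canonical, and in either case $x_-=\iota x_+$. The hypersurface $x_-=\iota x_+$ is the fixed locus of the involution $(x_-,x_+)\mapsto(\iota x_+,\iota x_-)$ of \cite[Lemma 4.5]{CD}. Near a fixed point this involution preserves $z$ and $\tau$, hence $s$. So $s$ vanishes to even order along each component of its zero set. As $\T(S)$ is simply connected, $s$ has a holomorphic square root.

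The twist $T_e$ preserves $z$ and $\tau$, so it multiplies $\sqrt s$ by a sign. To find it, fix $C$ and a general $x_-$, and let $e$ shrink, with $x_+=x_-+t$ in a local coordinate. The function $\vartheta$ vanishes at $3v/2$ with non-zero differential. So $s=ct+O(t^2)$ with $c\neq0$. Since $T_e$ is the monodromy of $t$ around $0$, the sign is $-1$. On the other hand $T_e$ acts trivially on $\T(\Sigma)$. Thus the continuous function $\sqrt s/\sqrt{s_0}:F(P)\to\{\pm1\}$ takes both values, and $F(P)$ is disconnected.

\section{Flexible components}

Let $X$ lie in a component $\mathcal C$. Call a path between simple zeros of $X$ \emph{movable} if the two ends of a lift of it lie in the same component of $Z(\mathcal C)$. Movable paths are stable under homotopy, concatenation and reversal. They stay movable under isoperiodic deformations that keep their ends simple, and under gluing with other pieces.

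The forms with simple zeros make up a connected subset of $\mathcal C$. Over it $Z(\mathcal C)$ is a covering, and this covering is dense in $Z(\mathcal C)$. So $\mathcal C$ is flexible as soon as all paths between zeros are movable on one form with simple zeros.

Suppose that a saddle connection between two simple zeros can be shrunk isoperiodically to a double zero on a smooth curve. Then it is movable. Indeed, in the local model $(z^2-a)\,dz$, a turn of $a$ around $0$ is a loop in $\mathcal C$ that exchanges the two zeros inside a disc.

\begin{lemma}\label{l:sphere}
If $S$ is a sphere with three lower poles and one upper pole, then $F(S)$ is flexible.
\end{lemma}

\begin{proof}
Put the chosen zero at $\infty$. The configurations of the poles $x_1,\dots,x_4\in\C$, up to affine maps, form $\mathcal M_{0,5}$, the complement of the six lines $x_j=x_k$ in $\mathbb P^2$. The form vanishes at $\infty$ exactly on the line $\sum r_jx_j=0$. No proper non-empty subset of the $r_j$ has sum zero, so this line avoids the multiple points of the six lines. By Zariski's theorem its preimage in the universal cover of $\mathcal M_{0,5}$ is connected. The space $Z$ is this Riemann surface minus the discrete set where the zero is double.
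\end{proof}

\begin{lemma}\label{l:torus}
If $g=1$, $n=2$ and $d\geq4$, every component is flexible.
\end{lemma}

\begin{proof}
Normalize $r_j=\pm1$. A form with a double zero consists of two half-cylinders glued along a bouquet of three horizontal loops. It is determined by the lengths of the loops, whose sum is $1$, and by their cyclic order on the lower half-cylinder. Any two of the loops form a basis of $H_1(\Sigma)$.

By \S\ref{ss:torus}, each component contains such a form $X_0$. If $d<\infty$ we take the lengths $(1,2,d-3)/d$, using that $\mathrm{SL}_2(\Z)$ is transitive on surjections $\Z^2\to\Z/d$. If $d=\infty$, choose a basis with $p(a),p(b),p(a+b)\neq0$. The representatives in $(0,1)$ of $p(a),p(b),-p(a+b)$ have sum $1$ or $2$. After replacing $(a,b)$ by $(-a,-b)$ if necessary, the sum is $1$, and we take them as lengths.

Pick one of the loops, of length $w$. Then $X_0$ is the limit as $t\to0$ of the forms $X(0,t)$ of \eqref{e:model}, where $w'$ and $w''=1-w-w'$ are the other two lengths in the appropriate order. The saddle connection of holonomy $\theta+it$ in $C_1$ shrinks in this limit, so it is movable. Its neighbour of holonomy $\theta\pm w+it$ shrinks when $\theta=\mp w$ and $t\to0$. It is the only one that shrinks, and hence it is movable, unless $w'\mp w\in(1-w)\Z$.

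If this happens for both signs, then $2w'\in(1-w)\Z$. So $w'=w''$, and $w$ is an odd multiple of $w'$. The lengths are then $(d-2,1,1)/d$ with $d$ finite and odd, which our choice excludes. So two consecutive saddle connections crossing $C_1$ are movable, and so is the loop that they form.

The forms near $X_0$ and distinct from it make up a connected set. On them, the short path between the two zeros is movable, and so are the three loops. These generate all paths between zeros, since the punctured surface retracts onto the bouquet.
\end{proof}

\begin{lemma}\label{l:pants}
Let $S$ be the union of a torus with two poles and a pair of pants whose two remaining poles are both lower or both upper. If $d\geq3$, every component glued from these two pieces is flexible.
\end{lemma}

\begin{proof}
Changing the sign of the form if needed, we may assume that the two poles are lower, with circumferences $r$ and $1-r$, where $r\geq1/2$. On the torus take a form \eqref{e:model} with $w\leq1/2$. If $r=1/2$, the torus has degree at least three, and we take $w<1/2$. Thus $w<r$.

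The given pair of pants and the lower pair of pants of the torus form a sphere with lower circumferences $r,1-r$ and upper circumferences $w,1-w$. Its isoperiodic set is connected, so we may decompose it in another way. We first split $r$ into $w$ and $r-w$ by a pair of pants $\Pi$, and then merge $r-w$ with $1-r$. The complement of $\Pi$ in $S$ is a sphere $Q$ with one upper pole and three lower poles $c_1,c_2,c_3$. It is glued to $\Pi$ along $c_1$ and $c_2$. By Lemma \ref{l:sphere} all paths between zeros inside $Q$ are movable.

Let $i\in\{1,2\}$. Deform the form on $Q$, keeping its zeros simple, until its lowest pair of pants $\Pi'$ merges $c_i$ with $c_3$. In the sphere $\Pi\cup_{c_i}\Pi'$, each side of the cylinder $c_i$ is a single closed saddle connection. By shearing this cylinder and letting its height tend to $0$, we shrink exactly one saddle connection. So some path that leaves the zero of $\Pi$ straight through the cylinder $c_i$, and ends at a zero of $Q$, is movable.

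Conjugating loops of $Q$ by these two paths gives the two horizontal loops at the zero of $\Pi$, which generate $\pi_1(\Pi)$. So all paths between zeros are movable.
\end{proof}

\section{Genus two with two poles}

\begin{proposition}\label{p:genus2}
If $g=2$, $n=2$ and $d\geq2$, all components of $F(P)$ are equivalent under $\approx$.
\end{proposition}

\begin{proof}
Normalize the circumferences to $1$. Let $x_-$ and $x_+$ be the lower and upper poles, and let $p:H_1(\Sigma)\to\R/\Z$ be the reduction of $P$.

Let $\gamma\subset S$ be an oriented non-separating curve. A \emph{descending arc} of $\gamma$ is an arc in $S\setminus\gamma$ of one of two kinds: an arc $\alpha$ from the right side of $\gamma$ to $x_-$, or an arc $\beta$ from the left side to $x_+$. Pushing $\gamma$ across the pole along a descending arc lowers $P(\gamma)$ by $1$. Every other push across a pole raises it by $1$.

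\emph{Step 1. The bipartite graph $\Gamma(\gamma)$ of descending arcs, in which $\alpha$ and $\beta$ are adjacent when they are disjoint, is connected.}
We use a theorem of Harer (\cite[Theorem 1.4]{Ha}, \cite[Theorem 4.8]{Wa}). On a surface of genus $k$, the complex of non-separating systems of arcs joining two given boundary components is $(2k-1)$-connected. The surface $S\setminus\gamma$ has genus one. So any two arcs of the first kind are joined by a sequence in which consecutive arcs are disjoint and have connected complement. Two consecutive arcs then miss a common $\beta$. Finally, each $\beta$ misses some $\alpha$.

\emph{Step 2. A curve $\gamma$ with $0<P(\gamma)<1$ determines a class $[\gamma]$ under $\approx$.}
A descending arc $\alpha$ determines a pair of pants $\Pi_\alpha$, which splits the cylinder at $x_-$ into $\gamma$ and a curve of circumference $1-P(\gamma)$. Its complement has genus one and three poles. By Proposition \ref{p:genus1}, the components glued from these two pieces lie in one class $[\alpha]$. We define $\Pi_\beta$ and $[\beta]$ in the same way.

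Suppose that $\alpha$ and $\beta$ are disjoint. The complement $E$ of $\Pi_\alpha\cup\Pi_\beta$ is a torus with two poles. If $F(E)\neq\emptyset$, a form glued from the three pieces lies in both classes. Otherwise $E$ contains a null torus $Y$, and $S_Y$ carries a form glued from $\Pi_\alpha$ and $\Pi_\beta$. Inserting $Y$ in the upper pair of pants gives a form in $[\alpha]$, and inserting it in the lower one gives a form in $[\beta]$. In both cases $[\alpha]=[\beta]$. By Step 1 this class depends only on $\gamma$.

We call a curve \emph{short} if $0<|P(\gamma)|<1$, and define its class using the orientation of positive period.

\emph{Step 3. Short curves that are isotopic in $\Sigma$ have the same class.}
Fix an oriented curve $\bar\gamma\subset\Sigma$ with $p(\bar\gamma)\equiv w\in(0,1)$. Consider the graph of oriented curves of $S$ isotopic to $\bar\gamma$ in $\Sigma$, whose edges are the pushes across a pole. It is connected, and $P$ maps its vertices to $w+\Z$. The short curves are those at levels $w$ and $w-1$. We lower the peaks of a path, in the manner of \cite{BB}.

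Take a path between two short curves, and let $\gamma$ be a highest vertex of it. If $P(\gamma)>1$, both neighbours of $\gamma$ on the path come from descending arcs. Join these arcs in $\Gamma(\gamma)$. For each edge $\{\alpha,\beta\}$ of $\Gamma(\gamma)$, the curves obtained by pushing along $\alpha$ and along $\beta$ are both adjacent to the curve obtained by pushing along the two arcs. So $\gamma$ can be replaced by a path at levels $P(\gamma)-1$ and $P(\gamma)-2$, both of which are at least $w-1$. After finitely many steps no level exceeds $w$. Reversing the orientation, we remove the levels below $w-1$ in the same way.

The path now consists of short curves. Two adjacent ones bound a common pair of pants $\Pi_\alpha$ or $\Pi_\beta$, so they have the same class.

\emph{Step 4. All short curves have the same class.}
By Lemma \ref{l:cut}(1) for $\Sigma$ and $p$, it suffices to compare two curves $\bar\gamma,\bar\gamma'\subset\Sigma$ that meet once and on which $p\neq0$. Cut $S$ into two tori with two poles, the lower one $E_1$ containing both curves. By \S\ref{ss:torus}, one component of $F(E_1)$ contains a form with horizontal leaves isotopic to $\bar\gamma$ in $\Sigma$, and another with horizontal leaves isotopic to $\bar\gamma'$. If the upper torus has degree at least two, glue the same form on it to both. Otherwise it contains a null torus, which we insert in the upper pair of pants of each form. In both cases we get equivalent forms in the two classes.

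To conclude, note that every component contains a form whose zeros are simple and at distinct heights. The lowest zero splits the cylinder at $x_-$ into two curves of circumference less than $1$. These are non-separating, because separating curves have integer periods. So the form lies in the class of a short curve.
\end{proof}

\section{Towers of tori}

In this section $g\geq2$, $d\geq3$ and $(g,n,d)\neq(2,2,3)$. Normalize $P$ so that the circumferences of the lower poles have sum $1$. Let $p:H_1(S)\to\R/\Z$ be the reduction of $P$, and put $q=2p$. The condition $d\geq3$ means that $q\neq0$. Admissibility will refer to $q$.

\begin{definition}
A \emph{tower} is a system of disjoint separating curves $\delta_0,\dots,\delta_g$ such that $\delta_0$ bounds a disc containing exactly the lower poles, $\delta_g$ bounds a disc containing exactly the upper poles, and $\delta_{i-1},\delta_i$ bound a torus $E_i$. The tower is \emph{good} if every $E_i$ has degree at least two and at most one has degree two.
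\end{definition}

A tower is a decomposition of $S$, once we discard a disc that contains a single pole. The torus $E_i$ has degree at least two when $p$ is non-zero on it, and at least three when $q$ is.

\subsection{Two moves}

\begin{lemma}\label{l:exchange}
Fix a tower and a component of the isoperiodic set of each piece. Let $U$ be one of the following subsurfaces:
\begin{enumerate}
\item $E_i\cup E_{i+1}$, provided it has degree at least three;
\item $\Pi\cup E_1$, where $\Pi$ is a pair of pants in the lower disc adjacent to $\delta_0$, provided that $E_2$ has degree at least three or that the two lower circumferences of $\Pi$ differ.
\end{enumerate}
Then all components of $F(U)$, glued to the fixed components outside $U$, give the same component of $F(S)$. The analogue of {\rm(2)} holds at the top of the tower.
\end{lemma}

\begin{proof}
By Propositions \ref{p:genus2} and \ref{p:genus1}, it suffices to compare two insertions of a null torus $Y\subset U$ over one component of $F(U_Y)$.

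In case (1), $U_Y$ is a torus with two poles and the same degree as $U$. If that degree is at least four, Lemma \ref{l:torus} applies. If it is three, then $U\neq S$, so another piece is adjacent to $U$. Deform the form on that piece so that its zeros are simple and at distinct heights. The zero closest in height to $U$ gives a pair of pants, and Lemma \ref{l:pants} applies to its union with $U_Y$.

In case (2), $U_Y$ is a pair of pants, and $U_Y\cup E_2$ has degree at least three. Again Lemma \ref{l:pants} applies.
\end{proof}

By (1), and because the isoperiodic sets of the two discs are connected, a good tower $\sigma$ determines a single component $[\sigma]$ of $F(S)$. This component is unchanged by the following moves between good towers.
\begin{itemize}
\item[(M1)] Change one curve $\delta_i$ with $0<i<g$.
\item[(M2)] If $E_2$ has degree at least three, change $\delta_0$, keeping it disjoint from a fixed curve that surrounds all the lower poles but one. Change $\delta_g$ under the symmetric conditions.
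\end{itemize}

\subsection{Reaching a tower}

\begin{proposition}\label{p:reach}
Every component of $F(S)$ is $[\sigma]$ for a tower $\sigma$ all of whose tori have degree at least three.
\end{proposition}

\begin{proof}
A vertical saddle connection joins distinct zeros, because $h$ is monotone along it. So, by perturbing the relative periods, we find a form in the component with simple zeros and no vertical saddle connection. By \S\ref{ss:real} we can then assign arbitrary heights to its zeros without leaving the component.

The two downward separatrices of each zero form an arc with ends at lower poles. These arcs are the edges of a graph in $\Sigma$ whose faces are discs, one for each upper pole. A regular sublevel set of $h$ is a neighbourhood of the lower poles and of the edges whose zeros lie below that level.

Choose a spanning tree of the graph, and a spanning tree of the dual graph among the remaining edges. Make the zeros of the first tree the lowest and those of the second the highest. This gives level curves $\delta_0$ and $\delta_g$. On the piece between them the graph has one vertex and one face. As the genus is positive, two of its loops cross at the vertex. Making their zeros the lowest gives a level curve $\delta_1$ that cuts off a torus. Continuing in this way we get a tower whose tori carry forms, and so have degree at least two.

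Suppose that they all have degree two. Then $q$ is non-zero on the peripheral class of some pole $k$, say a lower one. Its circumference is neither $1/2$ nor $1$. Let $\Pi$ be a pair of pants bounded by $k$, $\delta_0$ and a curve around the other lower poles. Pushing a non-separating curve of $E_1$ across $k$ gives an admissible curve in $\Pi\cup E_1$. By Lemma \ref{l:exchange}(2) we may replace $\delta_0$ by a curve disjoint from it.

So we may assume that some $E_i$ has degree at least three. Its union with a neighbour contains an admissible cut system, by Lemma \ref{l:cut}. It can therefore be cut into two tori of degree at least three, and Lemma \ref{l:exchange}(1) allows this change. We repeat this along the tower.
\end{proof}

\subsection{Towers adapted to a cut system}
A tower is \emph{adapted} to a cut system $c=\{\gamma_1,\dots,\gamma_g\}$ if each of its tori contains one curve of $c$.

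\begin{proposition}\label{p:adapted}
All towers adapted to an admissible cut system $c$ determine the same component.
\end{proposition}

\begin{proof}
The surface $S\setminus c$ is a sphere, punctured at the poles and at two \emph{feet} for each $\gamma_i$. Moves (M1) permute the order in which the $\gamma_i$ appear in the tower. Adapted towers with the same order differ by an element of $G=\Mod(S\setminus c)$. Fix an adapted tower $\sigma$. We must show that the subgroup
\[
G_0=\{\phi\in G:\ [\psi\phi\sigma]=[\psi\sigma]\ \text{ for all }\psi\in G\}
\]
is $G$.

Call an arc between two punctures of the sphere \emph{direct} if it crosses each $\delta_i$ at most once. Draw the punctures on a line, in the order given by the tower. The standard generators of the pure braid group are the twists $T_\eta$ for the upper semicircles $\eta$, which are direct. They generate $G$, even if we omit all those that end at the first puncture, or all those that end at the last one. A direct arc inside one piece gives a twist that fixes $\sigma$. The two steps below treat the other arcs. They apply equally to $\psi\sigma$ and $\psi\eta$, so they prove membership in $G_0$.

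\emph{Step 1. If a direct arc $\eta$ starts at a foot of $\gamma_1$, then $[T_\eta\sigma]=[\sigma]$.}
For this step we only assume that $p(\gamma_1)\neq0$ and that the other $\gamma_i$ are admissible. All adapted towers are still good. The twist $T_\eta$ fixes $c$, so it carries moves between adapted towers to moves between adapted towers.

Say $\gamma_1\subset E_i$ and $\eta$ goes upward. If $\eta$ crosses the whole of $E_{i+1}$, replace $\delta_i$ by a curve disjoint from $\eta$ that bounds, together with $\delta_{i-1}$, the two feet formerly in $E_{i+1}$. This is a move (M1), and it lowers the number of crossings. By induction we may assume that $\eta$ ends in $E_i$ or in the next piece.

If it ends in $E_i$, or at the only upper pole, then $T_\eta\sigma=\sigma$. If it ends in the next torus, then $\sigma$ and $T_\eta\sigma$ differ by (M1). Otherwise it ends at one of several upper poles, and the other upper poles are surrounded by a curve disjoint from $\eta$. Then the two towers differ by (M2).

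Since $c$ is admissible, any of its curves can play the role of $\gamma_1$. This finishes the proof if there is only one lower pole or only one upper pole.

\emph{Step 2. Suppose that there are at least two poles of each kind. If $\eta$ is a direct arc from a lower pole $k$ to an upper pole $l$, then $T_\eta\in G_0$.}
Number $c$ so that $\gamma_1\subset E_1$. The peripheral periods of the two feet of $\gamma_1$ are opposite, and they are distinct modulo $\Z$ because $q(\gamma_1)\neq0$. So for one of the feet, say $j$, a curve surrounding $k$ and $j$ has $p\neq0$.

Join $j$ to $\eta$ inside $E_1$. The resulting tripod contains direct arcs $\eta'$ from $k$ to $j$ and $\eta''$ from $j$ to $l$. Let $s$ be the boundary of a neighbourhood of the tripod. By the lantern relation, $T_s$ is the product of $T_\eta$, $T_{\eta'}$ and $T_{\eta''}$ in some order. By Step 1 it is enough to prove that $[T_s\sigma]=[\sigma]$.

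Let $\gamma_1'$ be the boundary of a neighbourhood of $\eta'$. It is $\gamma_1$ pushed across $k$, so $c'=\{\gamma_1',\gamma_2,\dots,\gamma_g\}$ is a cut system, and $p(\gamma_1')\neq0$. In $S\setminus c'$ the curve $s$ surrounds an arc $\eta_1\subset\eta$ from a foot of $\gamma_1'$ to $l$.

Let $\varepsilon$ be a curve in the lower disc, disjoint from $\eta$, that surrounds the lower poles other than $k$. The subsurface bounded by $\varepsilon$, $k$ and $\delta_1$ stays connected when cut along $\gamma_1'$ and $\eta_1$. So it contains a curve that surrounds $\varepsilon$ and $k$ and misses $\gamma_1'\cup\eta_1$. Replacing $\delta_0$ by this curve is a move (M2). It gives a tower $\sigma'$ adapted to $c'$, for which $\eta_1$ is direct.

The twist $T_s$ fixes both $c$ and $c'$. So $T_s\sigma$ and $T_s\sigma'$ are good towers that differ by (M2). Step 1 for $c'$ now gives
\[
[T_s\sigma]=[T_s\sigma']=[\sigma']=[\sigma].\qedhere
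\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
A form of degree one gives an isomorphism with the sphere, so $F(P)$ is empty if $g\geq1$ and $d=1$. Section \ref{s:disc} shows that a non-empty $F(P)$ is disconnected in cases (a)--(d). For the remaining assertions, Lemma \ref{l:real} lets us assume that $P$ is real. Genus zero and genus one were treated in Section 4.

Let $g\geq2$ and $d\geq2$, with $P$ normalized as in the previous section. Lemma \ref{l:cut}, applied to $p$, gives a cut system on whose curves $p\neq0$. The tori of an adapted tower have degree at least two, so gluing shows that $F(P)\neq\emptyset$.

Suppose further that $d\geq3$ and $(g,n,d)\neq(2,2,3)$. By Proposition \ref{p:adapted}, an admissible cut system $c$ determines a component $[c]$. A torus of a tower that has degree at least three contains an admissible curve. So, by Proposition \ref{p:reach}, every component is some $[c]$. If $c$ and $c'$ differ by an elementary move, the two exchanged curves lie in a one-holed torus disjoint from the other curves. Some tower is then adapted to both, and $[c]=[c']$. By Lemma \ref{l:cut}(2) there is only one component.
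\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:two} and \ref{c:monodromy}]
The first is the case $n=2$ of the theorem. For the second, $F(P)$ is connected, so its image is one leaf. This leaf is the orbifold quotient of $F(P)$ by the stabilizer of $P$. The monodromy of a connected Galois covering is onto its deck group.
\end{proof}

\end{document}
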